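# Exact dispersion and self-trapping of the chiral polaron on integer and fractional edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile impurity on the edge of a Chern insulator is dressed by the edge mode and forms a chiral polaron. This object has so far been described by a one-pair variational ansatz and by numerical simulation. We show that its low-energy model can be solved at arbitrary coupling, for integer and fractional edges alike. We obtain closed expressions for the ground-state dispersion, for the exponent of the spectral threshold, and for the momentum-integrated spectral function at all frequencies. The polaron never reaches the edge velocity $v$. Beyond the momentum $Mv$ it turns smoothly into a soliton whose binding energy grows as $(Q-Mv)^{2/3}$, and its threshold changes from bright to dark at one sharply defined momentum. A single energy, proportional to the Hall conductance, sets the scale of all these features and can be read from an exponential tail of the spectrum.

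## I. Introduction

Vashisht *et al.* [1] proposed using a mobile impurity as a spectroscopic probe of topological edge modes. For an impurity of mass $M$ and an edge of velocity $v$, they found a spectral function that is asymmetric in the injected momentum $Q$. Above $Q_c=Mv$ the impurity line broadens, while the ground state fades and disperses linearly with slope $v$. These conclusions rest on the Chevy ansatz [2], which keeps one particle-hole pair, together with exact diagonalization and matrix product states. The detailed dressing mechanism on a fractional edge was left open. Subsequent work has addressed impurities bound to anyons [3]. We know of no exact result for the edge problem.

More is known about non-chiral one-dimensional baths. The Bethe ansatz applies when the impurity and the bath particles have equal masses [4–6]. For weakly interacting bosons, Ristivojevic [6] derived a quadratic dispersion below $Mv$ and a dark-soliton dispersion above it, but not the crossover between them. Pustilnik and Matveev [7] solved a different crossover, in the gas without an impurity. Threshold exponents can be expressed through the dispersion once the latter is known [8]. Finally, solitons formed by a Schrödinger field and a classical one-way sound field go back to Yajima and Oikawa [9].

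### Exact chiral polaron: scope of the paper

We consider an impurity with contact coupling $g$ to a linear edge mode of Hall conductance $\nu e^2/h$, and we keep any number of edge excitations. The problem has one energy scale, $\Delta=\nu Mg^2/4\pi^2$. We obtain:

1. The ground-state dispersion at every momentum, Eq. (14).
2. The threshold exponent, Eq. (18). The threshold turns dark when the polaron lags behind the edge by $\sqrt\nu|g|/2\pi$.
3. The position and width of the supersonic line to all orders in the coupling, Eq. (19).
4. The spectral function integrated along lines of constant $\omega-vQ$, at every frequency, Eq. (25).

We do not obtain the full line shape at fixed $Q$.

### Outline

Section II defines the model, and Sec. III constructs its eigenstates. Section IV treats the dispersion and the threshold, and Sec. V the integrated spectrum. We conclude in Sec. VI. Appendix A evaluates an auxiliary partition function, Appendix B checks the results at fourth order in $g$, and Appendix C derives the dispersion a second time by an independent route.

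## II. General framework: model and methods

We set $\hbar=1$ and describe the edge as a chiral Luttinger liquid [10]:

$$
\hat H=\frac{\hat p^2}{2M}+v\hat P+g\hat\rho(\hat X),\qquad
\hat\rho(x)=\frac{\sqrt\nu}{2\pi}\int_0^\Lambda\! dk\,\sqrt k\,\big(\hat b_ke^{ikx}+{\rm h.c.}\big). \tag{1}
$$

Here $[\hat b_k,\hat b^\dagger_{k'}]=\delta(k-k')$, and $\hat P=\int dk\,k\,\hat b_k^\dagger\hat b_k$ is the momentum of the edge phonons. Their vacuum is $|0\rangle$, and the mean-field shift is omitted.

For $\nu=1$, Eq. (1) is the bosonized wide-band limit of the effective model of Ref. [1]. The limit is taken at fixed $g$, which equals $2\pi U/\Lambda$ in the notation used there. The fractional Chern insulator of Ref. [1] has $\nu=1/2$. Neutral edge modes may also be present, provided they couple neither to the impurity nor to the charge mode.

The total momentum $Q=\hat p+\hat P$ is conserved, so $v\hat P=vQ-v\hat p$. We measure momenta (including $\Lambda$) and energies in units of

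$$
\kappa=\frac{M|g|}{\pi}\sqrt{\frac\nu2},\qquad \Delta=\frac{\kappa^2}{2M}=\frac{\nu Mg^2}{4\pi^2}. \tag{2}
$$

We shift $\hat p$ by $Mv$ and absorb the sign of $g$ into $\hat b_k$. Then $\hat H=vQ+\omega_0+\Delta\,\hat h$, with $\omega_0=-Mv^2/2-2\Delta\ln\Lambda$ and

$$
\hat h=-\partial_X^2+\hat J(X)+2\ln\Lambda,\qquad
\hat J(x)=\int_0^\Lambda\! dk\sqrt{2k}\,\big(\hat b_ke^{ikx}+{\rm h.c.}\big). \tag{3}
$$

The field obeys $[\hat J(x),\hat J(y)]=-4\pi i\,\delta'(x-y)$. The constant $2\ln\Lambda$ cancels the only ultraviolet divergence, that of the one-phonon self-energy. For $\Lambda\to\infty$, $\hat h$ contains no parameter.

States of reduced momentum $q=(Q-Mv)/\kappa$ have the form $|\Psi(X)\rangle=e^{i(q-\hat P)X}|\chi\rangle$. On them $\hat h$ acts as $\hat h_q=(q-\hat P)^2+\hat J(0)+2\ln\Lambda$. The spectral function of Ref. [1] is therefore

$$
\mathcal A(Q,\,vQ+\omega_0+\Delta\, E)=\frac{2\pi}{\Delta}\,a(q,E),\qquad a(q,E)=\langle0|\delta(E-\hat h_q)|0\rangle. \tag{4}
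$$

Perturbation theory in $g$ is an expansion in $1/q^2$. It fails near $Q=Mv$ however weak the coupling is.

### Methods: from the Riccati equation to a spectral determinant

For an ordinary potential $J$, the function $\exp\int^Xw$ solves the Schrödinger equation if $J=w'+w^2+E$. We construct states on which the operator $\hat J$ obeys this relation. The construction adapts the idea of Pasquier and Gaudin of quantizing a Bäcklund transformation [11]. It leads to an auxiliary partition function, which we evaluate with the Jack-polynomial method of Ref. [12] and the correspondence with spectral determinants of Ref. [13].

Our derivations follow the usual standards of field theory and of the Bethe ansatz, and are not mathematical proofs. We remove the cutoff by power counting, treat the logarithm of the auxiliary integral as extensive, and use the standard soft-mode description of thresholds. We never truncate the number of excitations.

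## III. Exact eigenstates

### A. An operator Riccati equation

Place the edge on a ring of length $L$, and let $w(x)$ be a c-number field with Fourier modes $|k|\le\Lambda$. For a function $\zeta(x)$ and a functional $F[w]$, define the bath state

$$
|F\rangle_\zeta=\int\! Dw\,F[w]\,\exp\Big\{\frac{i}{2\pi}\int\! dx\,\Big[w\hat J-\frac{w^3}{3}-\zeta w\Big]\Big\}|0\rangle. \tag{5}
$$

The contour is $w=u-i\eta$, with $u(x)$ real and $\eta>0$ constant. Since $\hat J$ has no zero mode, $\hat A=(i/2\pi)\int w\hat J$ is anti-Hermitian. The cubic term supplies the factor $\exp(-\eta\int u^2/2\pi)$, so the integral converges absolutely.

The commutator $[\hat J(x),\hat A]=2w'(x)$ is a c-number, and hence

$$
\frac{\delta e^{\hat A}}{\delta w(x)}=\frac{i}{2\pi}\big[\hat J(x)-w'(x)\big]e^{\hat A}.
$$

The integral of a total derivative vanishes. With $\Pi$ the projector on $|k|\le\Lambda$, this gives

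$$
\hat J(x)\,|1\rangle_\zeta=\big|\,w'(x)+\Pi(w^2+\zeta)(x)\big\rangle_\zeta. \tag{6}
$$

For uniform $\zeta=z-2\ln\Lambda$, the state $|1\rangle_\zeta$ is translation invariant. On a chiral edge the only such state is the vacuum. We may therefore define

$$
|1\rangle_\zeta=Z(z)|0\rangle,\qquad f(z)=i\langle w\rangle=-\lim_{L\to\infty}\frac{2\pi}{L}\,\partial_z\ln Z(z). \tag{7}
$$

At large $|z|$ the saddle point $w=-i\sqrt z$ dominates, and $f(z)-\sqrt z\to0$.

### B. The impurity as a domain wall

Fix a point $Y>X$, and let $|\Psi(X)\rangle=|1\rangle_\zeta$ with

$$
\zeta(x)=z-2\ln\Lambda+\begin{cases}-i\pi,&X<x<Y,\\ +i\pi,&\text{otherwise.}\end{cases} \tag{8}
$$

The integrand depends on $X$ only through $\exp(-\int_X^Yw)$, so $\partial_X^2$ inserts $w'(X)+w(X)^2$. In Eq. (6), $\Pi\zeta(X)$ tends to the midpoint of the step, $z-2\ln\Lambda$. It follows that

$$
(\hat h-z)|\Psi(X)\rangle=\big|(\Pi-1)w^2(X)\big\rangle_\zeta+O(1/\Lambda). \tag{9}
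$$

The right-hand side drops out for $\Lambda\to\infty$. Around the saddle point the propagator of $w$ is $2\pi/(|k|+2\sqrt z)$, and each cubic vertex or step of $\zeta$ lowers the degree of divergence by one. The remainder carries a momentum larger than $\Lambda$. If a step absorbs this momentum, the contribution is $O(1/\Lambda)$ up to logarithms. If real phonons carry it, their recoil energy is of order $\Lambda^2$ or more, and the induced correction to $\Psi$ is smaller still. Thus $\Psi$ solves the Schrödinger equation at energy $z$.

Now take $z=E$ real and send $L$ and $Y-X$ to infinity. Translating $X$ and $Y$ together by $d$ acts as $e^{-i\hat Pd}$. Moving the distant point $Y$ back switches a stretch of length $d$ from $E-i\pi$ to $E+i\pi$. By extensivity, this multiplies the state near the impurity by $[Z(E+i\pi)/Z(E-i\pi)]^{d/L}\equiv e^{iqd}$. So $\Psi$ is an eigenstate of momentum

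$$
q(E)=-\frac{1}{2\pi i}\int_{E-i\pi}^{E+i\pi}f(z)\,dz, \tag{10}
$$

where the contour passes to the right of all zeros of $Z$.

### C. The auxiliary partition function

Appendix A shows that $Z$ is entire, of order at most $3/2$, with simple zeros at $z=-\lambda_n$. Here $\lambda_n$ are the eigenvalues of

$$
-\ell^{-2}\partial_y^2+W(y),\qquad W(y)=e^y-y,\qquad \ell=L/2\pi. \tag{11}
$$

Hadamard's factorization gives $\partial_z^2\ln Z=-\sum_n(z+\lambda_n)^{-2}$. For $\ell\to\infty$, Weyl's law replaces the sum by $\ell\int dy\,dk/2\pi$, with $\lambda=k^2+W(y)$. The $k$ integral yields

$$
f'(z)=\frac14\int_{-\infty}^\infty\frac{dy}{[z+W(y)]^{3/2}}. \tag{12}
$$

Since $W\ge1$, the function $f$ is analytic outside $(-\infty,-1]$. For ${\rm Re}\,z>-1$, the identity $\int dy\,e^{-sW}=\Gamma(s)s^{-s}$ gives the equivalent form

$$
f'(z)=\frac{1}{2\sqrt\pi}\int_0^\infty\frac{ds}{\sqrt s}\,\Gamma(1+s)\,s^{-s}e^{-sz}. \tag{13}
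$$

## IV. Dispersion and threshold of the chiral polaron

### A. Exact dispersion

Equation (10) implies $q''(E)=-\pi^{-1}{\rm Im}f'(E+i\pi)$, and $q+\sqrt E\to0$ for $E\to+\infty$. The unique function with these two properties is

$$
\boxed{\,q(E)=\lim_{y_0\to\infty}\left[\frac1\pi\int_{-y_0}^\infty\! dy\;{\rm Im}\sqrt{E+i\pi+e^y-y}\;-\sqrt{y_0}\right].} \tag{14}
$$

This is our central result. Appendix C identifies this branch as the lowest state at each momentum. The ground-state dispersion is thus

$$
Q=Mv+\kappa\,q(E),\qquad E_{\rm GS}=vQ+\omega_0+\Delta\, E,\qquad -\infty<E<\infty .
$$

Its shape follows from Binet's formula $\Gamma(1+s)=\sqrt{2\pi}\,s^{s+1/2}e^{-s+\mu(s)}$, in which $\mu$ is the Laplace transform of a positive function. Then $e^{\mu(s)}=\int_0^\infty e^{-st}d\sigma(t)$ with $d\sigma\geq 0$, and Eq. (13) becomes

$$
f'(z)=\frac1{\sqrt2}\int\frac{d\sigma(t)}{z+1+t}.
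$$

This has a negative imaginary part in the upper half-plane, so $q''>0$ for all $E$. Since $q'\to0$ at $E\to+\infty$, we also have $q'<0$ everywhere.

The inverse function $E(q)$ is therefore analytic, decreasing and convex on the whole real line. In particular, nothing is singular at $Q=Mv$. The polaron velocity

$$
V=\frac{dE_{\rm GS}}{dQ}=v-\frac{\kappa}{2M|q'(E)|} \tag{15}
$$

increases strictly with $Q$ and stays below $v$.

### B. From polaron to soliton

For $E>-1$, Eqs. (10) and (13) combine into

$$
q(E)=-\frac1{2\sqrt\pi}\int_0^\infty\frac{ds}{s^{3/2}}\left[1-\frac{s^{-s}e^{-sE}}{\Gamma(1-s)}\right].
$$

Expanding at small $s$ gives, with $\mathcal L=\ln4E$,

$$
-\frac{q}{\sqrt E}=1-\frac{\mathcal L}{2E}-\frac{\mathcal L^2-4\mathcal L+\pi^2/3}{8E^2}+\dots
$$

Inverting this series, we find

$$
E(q)=q^2+\ln4q^2+\frac{\pi^2}{12q^2}+\dots,\qquad q\to-\infty. \tag{16}
$$

Appendix B reproduces all three terms by direct perturbation theory.

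For $E\to-\infty$, Eq. (14) is dominated by $-|E|<y<0$, where the imaginary part of the root is approximately $\sqrt{|E|+y}$. Hence $q\simeq2|E|^{3/2}/3\pi$, or

$$
E(q)\simeq-\Big(\frac{3\pi q}{2}\Big)^{2/3},\qquad q\to+\infty. \tag{17}
$$

This limit has a classical interpretation. In the frame moving with the edge, a density profile $J(x)$ costs no energy but carries momentum $\int J^2dx/8\pi$. At fixed $\int J^2dx$, the well that binds most strongly is $J=-2b^2\,{\rm sech}^2(bx)$ [14], which is the soliton profile of Ref. [9]. It has $E=-b^2$ and $q=2b^3/3\pi$, in agreement with Eq. (17).

The impurity thus uses its excess momentum to dig a well in the edge density. The linear branch of Ref. [1] has the correct asymptotic slope. In the wide-band limit, however, the ground state lies below it by an amount that grows without bound, and $v-V$ decays only as $(Q-Mv)^{-1/3}$.

### C. Bright and dark thresholds

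Because $E(q)$ is decreasing, giving momentum to a free phonon always costs energy. The threshold is therefore governed by soft phonons, which we treat as in Ref. [8].

A slowly varying $\hat J$ shifts the polaron energy by exactly $\hat J$, since a constant added to Eq. (3) is not renormalized. The soft modes are then described by

$$
E(q-\hat P)+\hat J(0)\simeq E(q)+|E'(q)|\,\hat P+\hat J(0).
$$

These are displaced oscillators. Their vacuum amplitude decays as

$$
\exp\Big[-\frac{2}{E'^2}\int\frac{dk}{k}\big(1-e^{-i|E'|kt}\big)\Big]\propto t^{-2/E'^2}.
$$

Fourier transformation gives, just above the threshold,

$$
\mathcal A(Q,\omega)\propto(\omega-E_{\rm GS})^{\alpha-1},\qquad \alpha=2\,q'(E)^2=\frac{\nu g^2}{4\pi^2(v-V)^2}. \tag{18}
$$

The explicit eigenstate gives the same exponent. Across the wall (8), $\langle w\rangle$ jumps by $2\pi|q'|$, so Eq. (5) displaces a soft mode by $\sqrt{\alpha/k}$.

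By convexity, $\alpha$ increases strictly with $q$, from $1/2q^2$ at $q\to-\infty$ to $2|E|/\pi^2$ in the soliton regime. Since $\alpha>0$, the quasiparticle residue vanishes at every momentum. There is exactly one momentum $Q_*$ with $\alpha=1$, at which $v-V=\sqrt\nu|g|/2\pi$. The spectral function diverges at threshold for $Q<Q_*$ and vanishes there for $Q>Q_*$. This gives a sharp definition to the gradual darkening seen in Ref. [1].

### D. The supersonic line

For $q\gg1$, most of the spectral weight lies in a resonance near $E=q^2$. Its complex energy is given by the same perturbation series as the ground-state energy at $q<0$. The denominators are $k(k-2q-i0)$, where $k>0$ is the total phonon momentum, so each term is analytic for ${\rm Im}\,q>0$.

Beyond second order, the terms are cutoff independent and hence are real multiples of $q^{-2},q^{-4},\dots$ Continuing from $q<0$ to $q>0$ leaves them unchanged, while $\ln4q^2$ acquires the imaginary part $-2\pi$. To all orders in $1/q$,

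$$
E_{\rm res}(q)=E(-q)-2\pi i. \tag{19}
$$

In the moving frame, the supersonic line is the mirror image of the subsonic threshold. Its decay rate is $4\pi\Delta=\nu Mg^2/\pi$, with no perturbative correction and no dependence on $Q$ or $v$.

## V. Momentum-integrated spectral function

The integral of $a(q,E)$ over $q$ is encoded in the local Green's function

$$
G(z)=\langle X,0|(\hat h-z)^{-1}|X,0\rangle=\int\frac{dq}{2\pi}\int dE\,\frac{a(q,E)}{E-z},\qquad{\rm Im}\,z>0.
$$

### A. Reduction to a half-line

Solutions of $\hat h\Psi=z\Psi$ that decay at $X\to\pm\infty$ obey $\Psi'=\pm\hat m_\pm(X,z)\Psi$. The bath operators $\hat m_\pm$ have positive imaginary parts and satisfy

$$
\pm\hat m_\pm'=\hat J+2\ln\Lambda-z-\hat m_\pm^2. \tag{20}
$$

Matching the two solutions at a point source gives $G=-\langle(\hat m_++\hat m_-)^{-1}\rangle$, where brackets denote vacuum averages.

For a classical stationary potential, $G=\partial_z\langle m_-\rangle$ [15]. We now show that this identity also holds for the operator $\hat J$.

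First, $[\hat m_+(X,z),\hat m_-(X,z')]$ is a c-number. The operator $\hat m_+(x)$ involves $\hat J$ only to the right of $x$, so it commutes with $\hat m_-(X)$ when $x>X$. By Eq. (20), $\hat m_+(X)+\int_X^{X+d}\hat J$ is built from such operators, apart from a region of width $1/\Lambda$ whose contribution vanishes. The mirror statement holds for $\hat m_-$. The commutator thus reduces to $[\int_X^{X+d}\hat J,\int_{X-d}^X\hat J]$, which is a number.

Next, define $\hat\Phi=-\hat m_+(z)-\hat m_-(z')$ and $\hat D=\hat m_+(z)-\hat m_-(z')$. Equation (20) gives $\hat\Phi'=z-z'-\frac12\{\hat D,\hat\Phi\}$. Because $[\hat D,\hat\Phi]$ is a number, any two functions of $\hat\Phi$ satisfy $F_1\hat DF_2+F_2\hat DF_1=\{\hat D,F_1F_2\}$. Therefore

$$
(\ln\hat\Phi)'=\int_0^\infty\! dt\,(\hat\Phi+t)^{-1}\hat\Phi'(\hat\Phi+t)^{-1}=(z-z')\hat\Phi^{-1}-\hat D. \tag{21}
$$

The average of the left-hand side vanishes by translation invariance. Differentiating with respect to $z'$ at $z'=z$ gives $G=\partial_z\langle\hat m_-\rangle$.

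### B. Exact line shape

The state defined by Eq. (8) solves the Schrödinger equation for $X<Y$. At large ${\rm Im}\,z$ it decays to the left as $e^{i\sqrt z(Y-X)}$. At $X=Y$ it equals $Z(z+i\pi)|0\rangle$, and its derivative inserts $w(Y)$. Hence $\langle\hat m_-\rangle=-\langle w\rangle=if(z+i\pi)$. By analyticity, in the whole upper half-plane,

$$
G(z)=if'(z+i\pi). \tag{22}
$$

Rotating the contour in Eq. (13) to $s=-it$ gives $G=i\int_0^\infty dt\,e^{izt}C(t)$, with

$$
C(t)=\frac{\Gamma(1-it)\,(it)^{it}}{\sqrt{4\pi it}},\qquad |C(t)|^2=\frac{1}{2(e^{2\pi t}-1)}. \tag{23}
$$

This is the amplitude for the impurity to return to its starting point in the moving frame, leaving the edge unexcited.

To transform to frequency, define $\Omega(x)>0$ by $\Omega+\ln\Omega=x$. An integration by parts gives, for $0<{\rm Re}\,\tau<1$,

$$
\int_{-\infty}^\infty\! dx\,\Omega''(x)\,e^{-\tau x}=\tau\int_0^\infty\! d\Omega\,\Omega^{-\tau}e^{-\tau\Omega}=\Gamma(1-\tau)\,\tau^\tau. \tag{24}
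$$

The result extends by continuity to $\tau=it$. The remaining factor $(4\pi it)^{-1/2}$ in Eq. (23) is the free return amplitude, so the spectrum is the free one convolved with $\Omega''=\Omega/(1+\Omega)^3$:

$$
\boxed{\,\int_{-\infty}^\infty\! dq\;a(q,E)=\int_{-\infty}^\infty\! dk\,\frac{\Omega(E-k^2)}{[1+\Omega(E-k^2)]^3}.} \tag{25}
$$

The right-hand side is positive, a property that was not imposed in the derivation. It approaches the free result $E^{-1/2}$ at high energy. At low energy it behaves as $\sqrt\pi\,e^{E}$.

The integrated spectrum therefore has an exponential (Urbach) tail at zero temperature, proportional to $\exp[(\omega-vQ)/\Delta]$. Its slope measures $\nu Mg^2$. Within the model, $g$ can be calibrated separately, as the shift of the spectrum per unit of added edge density. The tail then determines $\nu$.

## VI. Conclusions and outlook

The low-energy chiral polaron reduces to a Hamiltonian without parameters, whose dispersion, threshold exponent and integrated spectrum have closed forms. Integer and fractional edges differ only through the scale $\Delta$. On both, the drag found in Ref. [1] arises from self-trapping in a density soliton. These predictions concern quantities accessible to momentum-resolved injection spectroscopy [16].

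The results apply when $\kappa$ and $|Q-Mv|$ are small compared with the momentum cutoff, and when the nonlinearity of the edge is small compared with the impurity recoil. They do not describe the splitting at $Q_s$ in Ref. [1], which occurs at the scale of the cutoff. Open problems include the full line shape at fixed $Q$, finite temperature, and an impurity coupled to several modes with different velocities.

## Appendix A: Zeros of the auxiliary partition function

### 1. Coulomb gas representation

In $Z$, the factor $\langle0|e^{\hat A}|0\rangle=\exp(-\int w|\partial_x|w/4\pi)$ is a Gaussian weight. With $\theta=x/\ell$, the nonzero modes of $w$ have covariance $-2\ln|e^{i\theta}-e^{i\theta'}|$ and variance $2\ln(\Lambda\ell)+2\gamma$, where $\gamma$ is Euler's constant. Let $w_0$ be the zero mode. Wick ordering removes the cutoff:

$$
Z\propto\int\! dw_0\Big\langle\exp\Big[-i\ell\oint\frac{d\theta}{2\pi}\Big(\frac{:\!w^3\!:}{3}+z_\ell\,w\Big)\Big]\Big\rangle,\qquad z_\ell=z+2\ln\ell+2\gamma.
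$$

Choosing $\eta=|z|^{1/2}$ and bounding the integrand by its modulus gives $\ln|Z|\le{\rm const}\times|z|^{3/2}$ at large $|z|$. This is the bound on the order used in Sec. III C.

The cubic integral is the $\beta\to0$ limit of

$$
Z_\beta=\int_{-\pi/\sqrt\beta}^{\pi/\sqrt\beta}\! dw_0\Big\langle\exp\Big[2i\xi\oint\frac{d\theta}{2\pi}:\!\sin(\sqrt\beta\,w)\!:-\,iN\sqrt\beta\,w_0\Big]\Big\rangle,
$$

where $N=2\ell\beta^{-3/2}$ is an integer and $2\xi=N(1-\beta z_\ell/2)$. Expanding the sine shows that the two exponents differ by $O(\beta)$. This is the same limit that takes a Bessel function to an Airy function.

Expanding in $\xi$ produces a Coulomb gas on the unit circle, with $n+N$ positive charges $u_i$ and $n$ negative charges $u'_j$:

$$
Z_\beta\propto\xi^N\sum_{n\ge0}\frac{(-\xi^2)^n}{n!\,(n+N)!}\oint\frac{|\mathcal V(u)|^{2\beta}\,|\mathcal V(u')|^{2\beta}}{\prod_{i,j}|1-u_i\bar u_j'|^{2\beta}}.
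$$

Here $\mathcal V$ is the Vandermonde determinant, and $\oint$ averages over all positions.

Following Ref. [12], we use two properties of the Jack polynomials $\mathsf P_\mu$ [17]. With $c_\mu$ the standard normalization constants, they are

$$
\prod_{i,j}(1-u_iu'_j)^{-\beta}=\sum_\mu c_\mu\mathsf P_\mu(u)\mathsf P_\mu(u'),\qquad
\frac{c_\mu}{n!}\oint|\mathcal V|^{2\beta}\,\mathsf P_\mu\bar{\mathsf P}_{\mu'}=\delta_{\mu\mu'}\prod_{i=1}^n\frac{\phi(x_i)}{\Gamma(\beta)}.
$$

The second identity is for $n$ variables, with $x_i=\mu_i+\beta(n-i)$ and $\phi(x)=\Gamma(x+\beta)/\Gamma(x+1)$. For $\beta<1/2$ we obtain $Z_\beta\propto\xi^N\mathcal D$, where

$$
\mathcal D=\sum_{n\ge0}(-\mathcal E)^n\sum_{\mu_1\ge\dots\ge\mu_n\ge0}\ \prod_{i=1}^n\phi(x_i)\phi(x_i+b),\qquad b=\beta N,\quad \mathcal E=\frac{\xi^2}{\Gamma(\beta)^2}.
$$

### 2. The associated spectral problem

The series $\mathcal D$ is a spectral determinant of the type found in Ref. [13]. To see this directly, consider

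$$
\psi''=\big(e^y-\mathcal Ee^{\beta y}+b^2/4\big)\psi. \tag{A1}
$$

The solution that decays at $y\to-\infty$ is

$$
\psi=\sum_{j,n\ge0}\frac{d_{j,n}\,e^{(x+b/2)y}}{\Gamma(x+1)\Gamma(x+b+1)},\qquad x=j+\beta n.
$$

Substitution gives $d_{0,0}=1$ and

$$
d_{j,n}=d_{j-1,n}-\mathcal E\,\phi(x-\beta)\,\phi(x-\beta+b)\,d_{j,n-1}.
$$

The recursion sums over lattice paths. Steps in $j$ have unit weight, and the values of $j$ at which $n$ increases form a partition $\mu$. Hence $\sum_nd_{\infty,n}=\mathcal D$.

Large $j$ dominates when $y\to+\infty$, so $\psi/I_b(2e^{y/2})\to\mathcal D$, where $I_b$ is the modified Bessel function. Thus $\mathcal D$ vanishes exactly when Eq. (A1) has a normalizable solution. By Sturm–Liouville theory these zeros are real and simple.

Finally, $b^2/4=\ell^2/\beta$ and $\mathcal E=(\ell^2/\beta)[1-\beta(z_\ell-2\gamma)+O(\beta^2)]$. For $\beta\to0$ the bracket in Eq. (A1) tends to $e^y+\ell^2(z_\ell-2\gamma-y)$. The shift $y\to y+2\ln\ell$ turns this into $\ell^2[W(y)+z]$, which is the eigenvalue problem (11).

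## Appendix B: Benchmarks at fourth order in the coupling

### 1. Dispersion

For $q<0$, the energy denominators are $\epsilon(k)=k(k+2|q|)$. The second-order energy is $2\ln\Lambda-2\int_0^\Lambda k\,dk/\epsilon(k)\to\ln4q^2$. The fourth-order energy is

$$
-4\int_0^\infty\! dk_1dk_2\,k_1k_2\Big[\frac1{\epsilon_1\epsilon_{12}\epsilon_2}+\frac1{\epsilon_1^2}\Big(\frac1{\epsilon_{12}}-\frac1{\epsilon_2}\Big)\Big]=-\frac{I_1+I_2}{q^2},
$$

where $\epsilon_i=\epsilon(k_i)$ and $\epsilon_{12}=\epsilon(k_1+k_2)$. Rescaling the momenta by $2|q|$ and doing one integral leaves

$$
I_1=\int_0^\infty\frac{2\ln(1+k)\,dk}{k(1+k)(2+k)}=\frac{\pi^2}{12},\qquad
I_2=-\int_0^\infty\frac{\ln(1+k)+k\ln(1+1/k)}{k(1+k)^2}\,dk=-\frac{\pi^2}{6}.
$$

The result is $\pi^2/12q^2$, as in Eq. (16).

### 2. Local Green's function

We insert a counting parameter through $\hat J\to\sqrt\varepsilon\,\hat J$. By dimensional analysis, Eq. (23) predicts the imaginary-time amplitude $(4\pi\tau)^{-1/2}(\tau\Lambda^2)^{\varepsilon\tau}\Gamma(1-\varepsilon\tau)$ for the operator $-\partial_X^2+\sqrt\varepsilon\hat J$. Its Laplace transform at the energy $-1-2\varepsilon[1+\ln(\Lambda/2)]$ is

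$$
2\pi G=\pi+4\varepsilon^2\Big(\frac{\pi^3}{16}-\frac{3\pi}8\Big)+O(\varepsilon^3). \tag{B1}
$$

For the direct calculation, let $R(p)=1/(p^2+1)$ and $p=\cot\varphi$. The subtracted one-loop insertion is $2\varepsilon S$, with $S=\ln(2\sin\varphi)-\varphi\cot\varphi-1$. The term of order $\varepsilon$ is proportional to $\int_0^\pi S\sin^2\!\varphi\,d\varphi=0$.

Three diagrams multiply $4\varepsilon^2$. The reducible and nested ones are

$$
\int_0^\pi\! S^2\sin^4\!\varphi\,d\varphi=\frac{7\pi^3}{96}-\frac{3\pi}8,\qquad
\frac12\int_0^\pi\! S\,[1+(\pi-\varphi)\cot\varphi]\sin^2\!\varphi\,d\varphi=-\frac{\pi^3}{24}.
$$

The crossed one is $\int dp\int_0^\infty dk_1dk_2\,k_1k_2R_0^2R_1R_2R_{12}$, where the subscripts list the phonon momenta added to $p$. We use

$$
2k_1k_2=R_0^{-1}+R_{12}^{-1}-R_1^{-1}-R_2^{-1}.
$$

The last three terms cancel after integration over $k_1,k_2>0$, leaving $\frac12\int R_0R_1R_2R_{12}$. The four quadrants of $(k_1,k_2)$ contribute equally to this integral. The diagram therefore equals $\frac18(2\pi)^3\int dx\,(e^{-|x|}/2)^4=\pi^3/32$.

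The three diagrams sum to $\pi^3/16-3\pi/8$, in agreement with Eq. (B1).

## Appendix C: Independent derivation from the Bethe ansatz

Since $\hat h$ has no parameter, any model that reduces to it in some limit determines $E(q)$ for all $g$ and $\nu$. We use the Yang–Gaudin gas, which consists of bosons and one impurity, all of mass $M$, with contact repulsion $c/M$ between every pair.

### 1. Reduction to the chiral model

At weak coupling the gas has sound velocity $v$ and Luttinger parameter $K=\pi Mv/c\gg1$. The impurity couples to right-moving phonons as in Eq. (1), with $\nu=K$ and $g=c/M$. Thus $\kappa=Mv/\sqrt{2K}$ and $\Delta=vc/4\pi$.

Consider $|Q-Mv|\sim\kappa$. Phonon dispersion and anharmonicity contribute energies of order $\kappa^3/M^2v$ and $\kappa^2/M\sqrt K$, both of order $\Delta/\sqrt K$. Left-moving phonons, and all modes with $k\gtrsim Mv$, give a shift of order $\Delta$ that varies with $Q$ only on the scale $Mv$. Within the window it is constant up to $O(\Delta/\sqrt K)$. For $K\to\infty$ the gas therefore reduces to $\hat h$, up to an additive constant.

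### 2. The lowest branch

Let $\delta_a(k)=a/[\pi(k^2+a^2)]$, and let $B$ be the Fermi rapidity. On $[-B,B]$, the functions $\rho$ and $\sigma$ solve

$$
\rho-\delta_c*\rho=\frac1{2\pi},\qquad \sigma-\delta_c*\sigma=\frac kM,
$$

and $v=\sigma(B)/2\pi\rho(B)$. The lowest state at momentum $Q$ is labeled by a rapidity $\chi$ [5,6], with

$$
\frac{dQ}{d\chi}=-2\pi(\delta_{c/2}*\rho)(\chi),\qquad \frac{dE_{\rm GS}}{d\chi}=-(\delta_{c/2}*\sigma)(\chi). \tag{C1}
$$

At weak coupling, $B=2Mv$. Away from the endpoints, $\rho=\sqrt{B^2-k^2}/2\pi c$ and $\sigma=\pi k\rho/M$ [6]. The window of interest is the boundary layer

$$
k=B-\frac{c}{2\pi}(\lambda-1),\qquad \chi=B+\frac c{2\pi}(E+1).
$$

We start with the energy. The combination $\sigma-2\pi v\rho$ vanishes at $k=B$. Its derivative thus obeys the same integral equation as $\rho$, with a source of order $1/M$ near $k=B$. Within the layer the combination is then of order $v/\sqrt K$, which is negligible. The rest of the interval gives

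$$
\frac{d(E_{\rm GS}-vQ)}{d\chi}=\frac1{4\pi M}\int_{-B}^B\! dk\sqrt{\frac{B+k}{B-k}}=\frac v2.
$$

Hence $E_{\rm GS}-vQ=\Delta\, E+{\rm const}$, so $E$ is the reduced energy of Sec. II up to a constant.

We turn to the momentum. In the layer, $\rho=\kappa\,r(\lambda)/\pi c$, where $r$ is supported on $\lambda>1$, satisfies $r=\delta_{2\pi}*r$ there, and approaches $\sqrt\lambda$. This is the Wiener–Hopf problem of Ref. [7]. Its solution can be written as

$$
r(\lambda)=\frac12\int_{W(y)<\lambda}\frac{dy}{\sqrt{\lambda-W(y)}}={\rm Im}f(-\lambda+i0).
$$

To verify this, note that the Laplace transform in $\lambda-1$ is $\tilde r=\frac{\sqrt\pi}2\Gamma(s)s^{-s-1/2}e^s$. On the imaginary axis, the reflection formula gives

$$
\big(1-e^{-2\pi|s|}\big)\,\tilde r(s)=-\pi^{3/2}\,\frac{(-s)^{-s-1/2}\,e^s}{\Gamma(1-s)}.
$$

The right-hand side is analytic and decays for ${\rm Re}\,s<0$. Thus $r-\delta_{2\pi}*r$ vanishes for $\lambda>1$, as required.

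Equation (C1) and the Poisson integral formula now give

$$
q'(E)=-\frac1\pi\int d\lambda\;\delta_\pi(E+\lambda)\,r(\lambda)=-\frac1\pi\,{\rm Im}f(E+i\pi).
$$

This is the derivative of Eq. (10). The additive constants in $q$ and $E$ are fixed by the second-order result of Appendix B. We recover Eq. (14) without the construction of Sec. III, and confirm that it describes the ground state. The same formula supplies the crossover between the two weak-coupling regimes of Ref. [6].
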